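\documentclass[11pt,a4paper]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Connectivity and the existence of strong embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Strong Embedding Conjecture states that every $2$-connected graph has an embedding in which every face is bounded by a cycle. We prove it for all graphs of maximum degree $\Delta\ge 16$ and connectivity at least $C(\log\log\Delta)^3$, where $C$ is an absolute constant. In particular, all these graphs have an embedding with a loopless $2$-connected dual.
\end{abstract}

\section{Introduction}

Throughout, a {\em graph} is finite and simple, while a {\em multigraph} may have loops and parallel edges. A {\em map} is a connected graph cellularly embedded in a closed surface, which need not be orientable. In the plane, $2$-connectivity and $3$-connectivity pass from a map to its dual. On other surfaces this fails: by \cite{BBZ}, maps of arbitrarily high connectivity can have a simple dual with a cut-vertex. The face sizes needed for this in the orientable case are determined in \cite{BNV}, and the genus needed is studied in \cite{BBZ,BNV,Sun}.

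These results say how bad an embedding of a highly connected graph can be. They leave open whether such a graph always has a good one. A face that is a cut-vertex of the dual, or carries a loop of the dual, must visit some vertex twice. So it is natural to ask for a {\em strong} embedding, that is, one in which every face is bounded by a cycle. The Strong Embedding Conjecture, see \cite{Jsurvey}, states that every $2$-connected graph has one.

The conjecture is known for graphs of small genus \cite{Zha1,Zha2} and for graphs without a $K_5$-minor \cite{Zhang} or without a $V_8$-minor \cite{RZ}. For cubic graphs it follows from the recent proof of the Cycle Double Cover Conjecture \cite{OAI}, but in general it is open \cite{Oum}. The additional difficulty is that the cycles through a vertex must fit together to a single disc. This is automatic for degree $3$, but not for larger degrees. The results on cycle decompositions with forbidden transitions in \cite{FZ,Ul} are close in spirit. They exclude given pairs of edges at a vertex, while here a condition on all the edges at the vertex together must be met.

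We will prove that a graph of maximum degree $\Delta\ge16$ has a strong embedding as soon as it is $C(\log\log\Delta)^3$-connected (Theorem~\ref{thm:main}). There is no assumption on the number of vertices, the genus, the girth or the minors of the graph. For example, there is an $r_0$ so that the conjecture holds for all $r$-regular $r$-connected graphs and for all connected vertex-transitive graphs of degree $r\ge r_0$. We do not know whether the dependence on $\Delta$ can be removed. Without it we come within a bounded distance of the goal: every $4000$-connected graph has a cycle double cover that forms at most eight discs at each vertex.

The faces are constructed in two main layers. In the first layer we group all but a few of the edges at each vertex into {\em bundles}. Whatever the second layer looks like, the faces of the first layer can be chosen so that each bundle lies in a single disc (Section~\ref{sec:large}). The faces of the second layer then only have to join the bundles. Section~\ref{sec:few} shows how to join them into at most eight groups per vertex, however large the degrees are, and Section~\ref{sec:one} completes the construction.

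\section{Basic results and notation}

Each edge consists of two {\em darts}, one at each end. A multigraph is {\em even} if all degrees are even. A {\em cycle} is a connected $2$-regular subgraph, so in a multigraph it can have length $1$ or $2$. A {\em decomposition} is a partition of the edges into cycles, and every even multigraph has one. The two darts of a cycle at a vertex form an {\em angle}. A multigraph with one vertex counts as $k$-edge-connected for all $k$. As in \cite{Jflow}, we will often use that a set of edges disjoint from a connected spanning subgraph $F$ can be extended to an even subgraph by edges of $F$.

A {\em cycle double cover} of a graph $G$ is a list of cycles containing each edge exactly twice. The darts at a vertex $v$, with the angles as edges, then form a $2$-regular multigraph. Its components are the {\em links} at $v$. If $G$ is connected and there is just one link at each vertex, gluing a disc into each cycle gives a closed surface and a strong embedding of $G$.

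A {\em pairing} $T$ of an even multigraph $H$ partitions the darts at each vertex into pairs. If $\C$ is a decomposition of $H$, the pairs and the angles at $v$ form alternating cycles, which we call the {\em links of $(T,\C)$} at $v$.

A {\em class system} partitions the darts at each vertex into nonempty {\em classes}. Given a decomposition, the {\em class graph} at $v$ has the classes at $v$ as its vertices and one edge for each angle at $v$. We write $H_z$ for the multigraph obtained from $H$ by replacing the single vertex $z$ by one vertex for each class at $z$.

To {\em split off} two edges $ax,xb$ at $x$ means to replace them by an edge $ab$. A {\em frame} on a set $V$ of at least $5$ vertices is a base of the generic $4$-dimensional rigidity matroid of the complete graph on $V$. About frames we need only that they are the bases of a matroid, that they are $4$-connected spanning subgraphs (see \cite{GJKV}), and part (i) of the following list of known results.

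\begin{thm}\label{thm:known}
~
\begin{description}
\item[(i):] {\rm \cite{GJKV}} Every $200t$-connected graph contains $t$ edge-disjoint frames.

\item[(ii):] {\rm \cite{AB}} Let $D\ge1$, let a matroid have $2D$ disjoint bases, and let $\Gamma$ be a graph of maximum degree at most $D$ on its ground set. Then some base is an independent set of $\Gamma$.

\item[(iii):] {\rm \cite{JS}} There is a constant $C_0$ so that for $\Delta\ge16$ every graph with maximum degree at most $\Delta$ and average degree at least $C_0\log\log\Delta$ has a $16$-regular subgraph.

\item[(iv):] {\rm \cite{Th}} Let $G$ be a $10$-edge-connected bipartite graph with sides $A,B$, and let $f:V(G)\to\mathbb{Z}$ satisfy $\sum_{v\in A}f(v)\equiv\sum_{v\in B}f(v) \pmod 4$. Then $G$ has a spanning subgraph $J$ with $d_J(v)\equiv f(v)\pmod 4$ for all $v$.

\item[(v):] {\rm \cite{Lo}} Let $k\ge2$ and let $x$ be a vertex of even degree in a loopless $k$-edge-connected multigraph with at least two vertices. Then the edges at $x$ can be split off in pairs so that the resulting multigraph on the other vertices is $k$-edge-connected.

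\item[(vi):] {\rm \cite{EF}} If two matroids on $U$ with rank functions $r_1,r_2$ satisfy $r_1(W)+r_2(W)\ge|W|$ for all $W\subseteq U$, then $U$ is the union of an independent set of the first and an independent set of the second.
\end{description}
\end{thm}

\begin{rem}\label{rem:basic}
~
\begin{description}
\item[(i):] Let $H$ be the edge-disjoint union of even multigraphs $H'$ and $H''$. A pairing $T$ of $H$ and a decomposition $\C''$ of $H''$ {\em induce} a pairing $T'$ of $H'$ with the following property. For each decomposition $\C'$ of $H'$, the links of $(T',\C')$ correspond to those links of $(T,\C'\cup\C'')$ that meet $H'$. Neither the set of darts covered by these links nor the other links depend on $\C'$.

\item[(ii):] If $H'$ arises from $H$ by splitting off pairs of edges at $x$, then each decomposition of $H'$ gives a decomposition of $H$ with the same angles at all vertices different from $x$.
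\end{description}
\end{rem}

\begin{proof}
For (i), pair the two ends of each maximal alternating path of pairs of $T$ and angles of $\C''$. For (ii), a cycle of $H'$ becomes a closed trail of $H$ in which only $x$ can be repeated. Cut it into cycles at $x$.
\end{proof}

The first lemma provides the two layers.

\begin{lem}\label{lem:layers}
Let the graph $G$ have a $19$-edge-connected spanning subgraph $G_0$. Then $G$ has even spanning subgraphs $H_1,H_2$, both containing all edges not in $G_0$, and at each vertex a bijection $\tau$ from the darts of $H_2$ to the darts of $H_1$, so that the following holds.

If $\C_1,\C_2$ are decompositions of $H_1,H_2$ and $T$ is the pairing formed by the images under $\tau$ of the angles of $\C_2$, then $G$ has a cycle double cover with the same number of links at each vertex as $(T,\C_1)$.
\end{lem}

\begin{proof}
A maximum bipartite spanning subgraph of $G_0$ contains at least half of each edge cut of $G_0$, so it is $10$-edge-connected. As the degree sum of $G$ is even, Theorem~\ref{thm:known} (iv) applies with $f=2d_G$. Let $J$ be the resulting even bipartite subgraph and $\C_0$ a decomposition of $J$. Put the edges of each cycle of $\C_0$ alternately into $J_1$ and $J_2$. Then $d_{J_1}(v)=d_{J_2}(v)\equiv d_G(v) \pmod 2$, so $H_1=G-J_2$ and $H_2=G-J_1$ are even.

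Let $\tau$ fix the darts outside $J$ and map each dart of $J_2$ to the dart of $J_1$ with which it forms an angle of $\C_0$. The cycles of $\C_0$, $\C_1$ and $\C_2$ together cover each edge twice. Contracting the angles of $\C_0$ turns the links of this cover into those of $(T,\C_1)$.
\end{proof}

The next lemma repeatedly applies Petersen's trick of colouring a closed trail alternately.

\begin{lem}\label{lem:regular}
Let $j\ge1$ and let $R$ be a $2^j$-regular bipartite multigraph. For each pairing $T$ of $R$ there is a decomposition $\C$ so that $(T,\C)$ has one link at each vertex.
\end{lem}

\begin{proof}
For $j=1$ this is trivial, so let $j\ge2$. Following the pairs of $T$ partitions the edges into closed trails, which have even length. Colour each of them alternately red and blue. Each pair now has one dart of each colour, so both colours form $2^{j-1}$-regular multigraphs. Decompose the red one arbitrarily and apply induction to the blue one with the induced pairing. As every link contains a blue dart, Remark~\ref{rem:basic} (i) gives the result.
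\end{proof}

We also need to split off edges while keeping many multigraphs $H_z$ $2$-edge-connected at the same time. For a single multigraph the following is the standard uncrossing argument behind splitting theorems such as Theorem~\ref{thm:known} (v). Parity makes it work for all $z$ simultaneously.

\begin{lem}\label{lem:uncross}
Let $H$ be an even multigraph with a class system, and let $Z$ be a nonempty set of vertices so that $H_z$ is $2$-edge-connected for all $z\in Z$. Let $x\notin Z$ be a vertex. Say that two edges at $x$ {\em block} each other if for some $z\in Z$ they lie in a common edge cut of $H_z$ with at most $3$ edges. Then each edge at $x$ blocks at most two others.
\end{lem}

\begin{proof}
Replace all vertices of $Z$ by their classes. For a set $X$ of vertices of the resulting multigraph, let $\delta(X)$ be its edge cut and $d(X)=|\delta(X)|$. Say that $X$ {\em divides} $z\in Z$ if it contains some, but not all, classes at $z$. Let $w(X)$ be the number of vertices divided by $X$. We only consider nonempty sets not containing $x$. If $w(X)\le1$, then $d(X)\ge2$, and if $w(X)=0$, then $d(X)$ is even. Call $X$ {\em tight} if $w(X)\le1$ and $d(X)\le3$.

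Let $X,Y$ be tight, and suppose that each of $\delta(X)\cap\delta(Y)$, $\delta(X)\setminus\delta(Y)$ and $\delta(Y)\setminus\delta(X)$ contains an edge at $x$. We claim that $X\cup Y$ is tight. The sets $X\cap Y$, $X\setminus Y$ and $Y\setminus X$ are nonempty, and
\begin{align}
d(X\cap Y)+d(X\cup Y)&\le d(X)+d(Y),\label{eq:sub}\\
d(X\setminus Y)+d(Y\setminus X)+2&\le d(X)+d(Y),\label{eq:posi}
\end{align}
where the term $2$ comes from an edge between $x$ and $X\cap Y$. Inequality \eqref{eq:sub} also holds for $w$ in place of $d$. By \eqref{eq:sub}, it is enough to show that $w(X\cup Y)\le1$ and $d(X\cap Y)\ge d(X)$.

Assume first that $w(X\setminus Y)\le 1$ and $w(Y\setminus X)\le1$. Then \eqref{eq:posi} gives $d(X\setminus Y)=d(Y\setminus X)=2$ and $d(X)=d(Y)=3$. So $d(X\cap Y)$ and $d(X\cup Y)$ are odd. Both sets therefore divide a vertex, and by \eqref{eq:sub} for $w$ each divides exactly one. Hence $d(X\cap Y)\ge3$, as required.

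Otherwise we may assume by symmetry that $Y\setminus X$ divides two vertices. Then $X$ divides a vertex all of whose classes lie in $Y$, and $Y$ divides a vertex none of whose classes lie in $X$. So $w(X\setminus Y)=0$ and $w(X\cap Y)=w(X\cup Y)=1$. Now $d(X\cap Y)$ is at least $2$ and has the parity of $d(X)\le3$, so $d(X\cap Y)\ge d(X)$. This proves the claim.

Let $e$ be an edge at $x$ that blocks another one. Choose a tight set $X$ with $e\in\delta(X)$ and with as many edges at $x$ in $\delta(X)$ as possible. If $e$ blocked an edge outside $\delta(X)$ by means of a tight set $Y$, then by maximality $\delta(Y)$ would miss an edge of $\delta(X)$ at $x$. By the claim, $X\cup Y$ would be a better choice. So all edges blocked by $e$ lie in $\delta(X)$.
\end{proof}

\section{Guaranteeing few links}\label{sec:few}

In this section we show that an arbitrary number of classes can be joined into boundedly many groups, at all vertices at once.

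\begin{thm}\label{thm:eight}
Let $H$ be an even multigraph with a class system, so that $H_z$ is $2$-edge-connected for each vertex $z$ with at least $9$ classes. Then $H$ has a decomposition for which each class graph has at most $8$ components.
\end{thm}

\begin{proof}
Call a vertex {\em large} if it has at least $9$ classes. At other vertices every decomposition will do, so we may assume that a large vertex exists. We use induction on the number of edges. To {\em remove} a cycle means to put it into the decomposition, to unite at each of its vertices the classes containing its two darts, and to delete its edges.

If $H$ has a loop, we remove it. In each $H_z$ this deletes a loop or contracts an edge, so induction applies. From now on $H$ is loopless.

Suppose that a vertex $x$ is not large. If $d(x)=2$, we split off its two edges and delete $x$. If $d(x)\ge4$, Lemma~\ref{lem:uncross}, with $Z$ the set of large vertices, gives two edges at $x$ that do not block each other, and we split them off. In both cases $H_z$ stays $2$-edge-connected for all large $z$, and we are done by induction and Remark~\ref{rem:basic} (ii).

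So assume that all $n$ vertices are large. Each class has at least two darts, so $H$ has at least $9n$ edges. We will find a cycle that can be removed.

By an ear decomposition, each block with $b\ge3$ vertices has a spanning $2$-connected subgraph with at most $2(b-1)$ edges. Let $S_1$ consist of such a subgraph for each of these blocks of $H$ and of one edge of each block with two vertices. Define $S_2$ in the same way for $H-E(S_1)$. Together they have at most $4n$ edges, and:
\begin{itemize}
\item[$(*)$] If $uv$ is an edge outside $S_1\cup S_2$ and $z\notin\{u,v\}$, then both $S_1-z$ and $S_2-z$ contain a path from $u$ to $v$.
\end{itemize}

Say that two edges at $z$ are in {\em conflict} if their other ends lie in the same $2$-edge-connected component $K$ of $H-z$ and both edges lie in an edge cut of $H_z$ with at most $3$ edges. Such a cut does not separate two vertices of $K$. So we can contract $K$ to a vertex $x$ and apply Lemma~\ref{lem:uncross} with $Z=\{z\}$. It follows that each edge has at most two conflicts at each end. The edges outside $S_1\cup S_2$, of which there are at least $5n$, can therefore be divided into five sets without conflicts. One of these sets has at least $n$ edges and contains a cycle $D$.

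Remove $D$, and let $z$ be any vertex. Each edge cut of the new $H_z$ has the form $F\setminus E(D)$, where $F$ is an edge cut of the old $H_z$ that does not separate the classes united at $z$. We must show that $|F\setminus E(D)|\ge2$. This is clear if $F$ is disjoint from $D$, and it follows from $(*)$ if $F$ contains an edge of $D$ not incident with $z$. In the remaining case $z$ lies on $D$, the path $D-z$ lies on one side of $F$, and the united classes lie on the other side. So $F\cap E(D)$ consists of the two edges of $D$ at $z$. By $(*)$, no edge of $D-z$ is a bridge of $H-z$. As the two edges are not in conflict, we get $|F|\ge4$, as required. In particular no class becomes empty, and induction applies.
\end{proof}

\begin{cor}\label{cor:eight}
Every $4000$-connected graph has a cycle double cover with at most $8$ links at each vertex.
\end{cor}

\begin{proof}
Take $20$ edge-disjoint frames and apply Lemma~\ref{lem:layers} with $19$ of them as $G_0$. Choose any decomposition $\C_1$ of $H_1$, and use the preimages under $\tau$ of its angles as the classes of $H_2$. As $H_2$ is $4$-connected and each class has two darts, Theorem~\ref{thm:eight} applies. The components of the class graphs correspond to the links.
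\end{proof}

\section{Guaranteeing large links}\label{sec:large}

We call a class system of an even multigraph {\em flexible} if for every pairing $T$ there is a decomposition $\C$ so that each class is contained in a link of $(T,\C)$. The classes are fixed before $T$ is known.

For $\Delta\ge16$ let $\rho=\lceil C_0\log\log\Delta\rceil$. Consider a graph with $n$ vertices, at least $\rho n$ edges and maximum degree at most $\Delta$. It has a spanning bipartite subgraph of average degree at least $\rho$, so by Theorem~\ref{thm:known} (iii) it has a $16$-regular bipartite subgraph.

\begin{thm}\label{thm:flexible}
Let $H$ be a loopless even $16$-edge-connected multigraph of maximum degree at most $\Delta$, and let $m=32(\rho+1)$. Then $H$ has a flexible class system in which at most $m$ classes at each vertex have fewer than $16$ darts.
\end{thm}

\begin{proof}
We use induction on the number of edges. The case of a single vertex is trivial, so let $H$ have $n\ge2$ vertices.

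Assume first that all degrees are larger than $m$, so that $H$ has more than $16(\rho+1)n$ edges. A minimal $16$-edge-connected spanning subgraph has at most $16(n-1)$ edges. The other edges include $16$ parallel edges or a simple graph with at least $\rho n$ edges. In both cases they contain a $16$-regular bipartite multigraph $R$. Apply induction to $H'=H-E(R)$, and at each vertex of $R$ add the $16$ darts of $R$ as a new class.

To see that this system is flexible, let $T$ be given. Choose a provisional decomposition of $R$. It induces a pairing of $H'$, for which we choose a decomposition $\C'$ with each class of $H'$ inside a link. Now $T$ and $\C'$ induce a pairing of $R$, and we replace the provisional decomposition by the one given by Lemma~\ref{lem:regular}. By Remark~\ref{rem:basic} (i), at each vertex this unites all links meeting $R$ and leaves the other links unchanged. So every class lies in a link.

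\medskip

Assume now that a vertex $x$ has degree at most $m$. Each dart at $x$ becomes a class of its own, so flexibility requires nothing at $x$.

Suppose that no vertex is joined to $x$ by more than $d(x)/2$ edges. Split off the edges at $x$ as in Theorem~\ref{thm:known} (v), creating as few loops as possible. If a loop at a vertex $b$ arose, some other new edge $yz$ would not be incident with $b$. Splitting off so as to get $by$ and $bz$ instead would give fewer loops and make no edge cut smaller. So no loop arises. We apply induction and keep the classes obtained. They are flexible in $H$ by Remark~\ref{rem:basic} (ii).

Finally suppose that a vertex $b$ is joined to $x$ by $\mu$ edges, and that $u=d(x)-\mu<\mu$. Split off each of the $u$ other edges at $x$ together with an edge $xb$. Delete $x$ and the remaining $\mu-u$ edges $xb$, whose number is even. The result $H'$ is the multigraph obtained by identifying $x$ with $b$ and deleting the loops. So it is even and $16$-edge-connected, and no degree has increased. Take the classes given by induction for $H'$. At $b$, form one class from all $\mu$ darts on edges $xb$ together with all classes containing one of them. If $u=0$, this class has $\mu\ge16$ darts. If $u>0$, it contains an old class. So the number of classes with fewer than $16$ darts does not increase.

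Given $T$, arrange the $\mu-u$ deleted edges in cycles of length $2$. Both parts of Remark~\ref{rem:basic} then give a decomposition of $H$ in which each class of $H'$ lies in a link. Suppose that two edges $xb$ have their darts at $b$ in different links. Then they lie on different cycles, and as they are parallel, we can exchange them between these cycles. This unites the two links at $b$ and changes no other link, except possibly at $x$. After repeating this, all $\mu$ darts lie in one link, and so does the new class.
\end{proof}

\section{Guaranteeing a single link}\label{sec:one}

The last few groups at each vertex will be joined by parity. If an even subgraph contains an odd number of darts from a set of darts at $v$, then each of its decompositions has an angle with exactly one dart in this set.

\begin{lem}\label{lem:odd}
Let $L_1,L_2$ be $4$-connected graphs on the same vertex set and let $U$ be a set of vertices. Suppose that in each $L_i$ each $v\in U$ has at least $3$ marked and at least $3$ unmarked darts. Then there are even subgraphs $X_i\subseteq L_i$ so that each $v\in U$ has an odd number of marked darts in $X_1$ or in $X_2$.
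\end{lem}

\begin{proof}
The number of marked darts at $v$, taken modulo $2$, is a linear form on the binary cycle space of $L_i$. These forms define a matroid on $U$ with rank function $r_i$, and independent forms can all be given the value $1$. By Theorem~\ref{thm:known} (vi) it is enough to show that $r_i(W)\ge|W|/2$ for all nonempty $W\subseteq U$.

In $L_i$, replace each $v\in W$ by two {\em new} vertices, one for the marked and one for the unmarked darts. Let $c$ be the number of components of the result. Now join the two new vertices of each $v$ by an edge $e_v$. The even subgraphs of this graph correspond to those of $L_i$, and the form of $v$ tells whether $e_v$ is used. Contracting all other edges shows that $r_i(W)=|W|-c+1$.

Suppose that one of the $c$ components, say $K$, has at most $3$ new vertices. Let $Z\subseteq W$ be the set of vertices they come from, so $1\le|Z|\le3$. Each new vertex coming from $Z$ has degree at least $3$, so it has an edge to $L_i-Z$. Hence $K$ contains a vertex of $L_i-W$. As $L_i-Z$ is connected and $K$ has no further new vertices, we get $W=Z$ and $L_i-Z\subseteq K$. Then all new vertices lie in $K$, and $c=1$. If there is no such component, then $c\le 2|W|/4$. In both cases $r_i(W)\ge|W|/2$.
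\end{proof}

For an integer $\ell\ge2$ we define
\[\sigma=2400\ell,\qquad t=3(\sigma+2\ell)+1,\qquad q=t(\lceil\log_2\sigma\rceil+1)+80\ell,\qquad Q(\ell)=4\ell q.\]
So $Q(\ell)=O(\ell^2\log\ell)$.

\begin{lem}\label{lem:join}
Let $H$ be an even graph containing $Q(\ell)$ edge-disjoint frames. Let a class system be given that consists at each vertex of {\em bundles} with at least $16$ darts and of at most $\ell$ single {\em loose} darts. Then $H$ has a decomposition for which all class graphs are connected.
\end{lem}

\begin{proof}
Call a set of edges {\em safe} if it has at most one loose dart at each vertex. We will partition $H$ into safe even subgraphs and decompose them one after the other. Each loose dart then forms an angle with a dart of a bundle, so we only have to join the bundles. At any moment, a {\em part} at $v$ is the union of a maximal set of bundles at $v$ connected by the angles chosen so far. Its {\em size} is its number of darts, used or not. Our aim is to get a single part at each vertex.

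\medskip
\noindent{\em Step 1: reserving edges.}
Divide each bundle into groups of $2$ or $3$ darts. Let two edges be adjacent in $\Gamma$ if they have darts in the same group or loose darts at the same vertex. Then $\Gamma$ has maximum degree at most $2\ell$. Arrange the given frames in $q$ families of $4\ell$, restrict the rigidity matroid to the union of each family, and take the direct sum of these $q$ matroids. Theorem~\ref{thm:known} (ii) gives $q$ edge-disjoint {\em reserved} frames whose union $Y$ is safe and contains at most half of the darts of each bundle.

Regard the edges outside $Y$ as a graph whose vertices are the classes. Orient it so that in- and out-degree differ by at most $1$ everywhere, and say that a bundle {\em owns} its outgoing edges. No edge has two owners, and a bundle with $b\ge16$ darts owns at least $\lfloor b/4\rfloor\ge b/10+2$ edges. A part owns the edges owned by its bundles.

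We will use the following observation.

\begin{itemize}
\item[$(**)$] Let $F$ be a set of unused edges outside $Y$. For each $e\in F$ let $N(e)$ be a set of at most $\sigma+2\ell$ other edges, including all other edges that have a loose dart at an end of $e$. Then $F$ can be covered by edge-disjoint safe even subgraphs, consisting of edges of $F$ and of $t$ unused reserved frames, so that the subgraph containing $e$ is disjoint from $N(e)$.
\end{itemize}

Indeed, use the $t$ frames as colours. For each $e$, more than $2(\sigma+2\ell)$ of them are disjoint from $N(e)$. The graph on $F$ joining each $e$ to $N(e)\cap F$ is $2(\sigma+2\ell)$-degenerate, so it has a proper colouring from these lists. Extend each colour class to an even subgraph by edges of its frame. Of two edges with loose darts at the same vertex, at most one lies in $Y$, so the choice of the sets $N(e)$ makes these subgraphs safe.

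\medskip
\noindent{\em Step 2: making the parts large.}
We perform $\lceil\log_2\sigma\rceil$ rounds. In a round, each part $P$ of size less than $\sigma$ chooses an unused edge $e_P$ that it owns. Apply $(**)$ to the chosen edges, where $N(e_P)$ consists of the other edges that have a dart in $P$ or a loose dart at an end of $e_P$. Decompose the resulting subgraphs arbitrarily. The dart of $e_P$ in $P$ forms an angle with a dart of another part. So the minimum size at least doubles in each round until it reaches $\sigma$.

In these rounds an owned edge is used only if its owner chooses it, and the owner is then united with another part. By induction, a part consisting of $j$ bundles has used at most $2(j-1)$ of its edges. So a part of size $p$ always owns more than $p/10$ unused edges. Hence the choices are possible, and in the end each part owns at least $240\ell$ unused edges.

\medskip
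\noindent{\em Step 3: choosing twenty subgraphs.}
Arrange $80\ell$ unused reserved frames in $20$ families of $4\ell$. Take the direct sum of the corresponding $20$ restrictions of the rigidity matroid and, for each part, the uniform matroid of rank $60$ on the unused edges it owns. This matroid has $4\ell$ disjoint bases, so by Theorem~\ref{thm:known} (ii) it has a safe base. Divide this base into subgraphs $L_1,\dots,L_{20}$, each consisting of a frame and of $3$ edges owned by each part. They are $4$-connected, each has at least $3$ darts in every part, and their union is safe. These properties persist when parts are united.

\medskip
\noindent{\em Step 4: reducing to nine parts.}
Choose an even subgraph $L$ with $L_1\subseteq L\subseteq L_1\cup L_2$. As classes of $L$ we take its darts in each part. If $L$ has a loose dart at a vertex, we add it to any class there. For each vertex $z$, the graph $L-z$ is $3$-connected and each class at $z$ has at least $3$ darts. So Theorem~\ref{thm:eight} applies to $L$, and we use the decomposition it gives. Each class graph has at most $8$ components, and at most one of its edges comes from an angle with a loose dart. So at most $9$ parts remain at each vertex.

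\medskip
\noindent{\em Step 5: reducing to one part.}
We perform nine rounds. In round $j$, let $U$ be the set of vertices with at least two parts, and mark the darts of one part at each $v\in U$. Apply Lemma~\ref{lem:odd} to $L_{2j+1}$ and $L_{2j+2}$ and decompose the two even subgraphs arbitrarily. At each $v\in U$ some angle has exactly one marked dart. Either the number of parts at $v$ decreases, or the other dart of this angle is loose. As the union of the $L_i$ is safe, the latter happens in at most one round for each $v$. So after nine rounds each vertex has a single part.

\medskip
\noindent{\em Step 6: the remaining edges.}
Apply $(**)$, with the last $t$ reserved frames, to all unused edges outside $Y$ that have a loose dart. The edges still unused afterwards form an even subgraph. It is safe, as all its loose darts belong to $Y$. Decomposing all these subgraphs arbitrarily completes the proof.
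\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
There is a constant $C$ so that for all $\Delta\ge16$, every graph with maximum degree at most $\Delta$ and connectivity at least $C(\log\log\Delta)^3$ has a strong embedding.
\end{thm}

\begin{proof}
Let $m$ be as in Theorem~\ref{thm:flexible} and $\ell=15m$. As $\ell=O(\log\log\Delta)$, we can choose $C$ so that the given graph is $200(Q(\ell)+19)$-connected. By Theorem~\ref{thm:known} (i) it has $Q(\ell)+19$ edge-disjoint frames. Apply Lemma~\ref{lem:layers} with $19$ of them as $G_0$. Both $H_1$ and $H_2$ contain the other $Q(\ell)$ frames. In particular, $H_1$ is $16$-edge-connected.

Take the flexible class system of $H_1$ given by Theorem~\ref{thm:flexible}, and break each class with fewer than $16$ darts into single loose darts. The system is still flexible and has at most $\ell$ loose darts at each vertex. Transfer it to $H_2$ by $\tau^{-1}$, and let $\C_2$ be the decomposition given by Lemma~\ref{lem:join}. The images of its angles form a pairing $T$ of $H_1$.

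By flexibility, $H_1$ has a decomposition $\C_1$ so that each class lies in a link of $(T,\C_1)$. Each pair of $T$ also lies in a link, and the pairs connect all classes at each vertex. So there is just one link at each vertex, and the cycle double cover from Lemma~\ref{lem:layers} defines a strong embedding.
\end{proof}

\begin{cor}
Each graph as in Theorem~\ref{thm:main} has an embedding whose dual is loopless and $2$-connected.
\end{cor}

\begin{proof}
In a strong embedding the faces around a vertex are pairwise different. So the dual has no loops and at least three vertices. Let $f$ be a face. The faces other than $f$ around a vertex are consecutive, so they lie in one component of the dual without $f$. Adjacent vertices share a face other than $f$, so this component is the same for all vertices.
\end{proof}

\begin{cor}
There is an $r_0$ so that for all $r\ge r_0$, every $r$-regular graph with connectivity at least $r/2$ has a strong embedding. In particular this holds for every connected vertex-transitive graph of degree at least $r_0$.
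\end{cor}

\begin{proof}
The first statement is a special case of Theorem~\ref{thm:main}. By \cite{Wa}, a connected vertex-transitive graph of degree $r$ has connectivity at least $2r/3$.
\end{proof}

\section{Conclusion and further work}

We have proved the Strong Embedding Conjecture under a connectivity assumption that does not depend on the order of the graph and grows only like a power of $\log\log\Delta$. The conjecture itself remains open, and we have not shown that some absolute constant connectivity is sufficient.

The maximum degree enters only in the proof of Theorem~\ref{thm:flexible}, where a regular subgraph is needed. By \cite{PRS}, the bound $\log\log\Delta$ for regular subgraphs cannot be improved. But regularity is only used to get a subgraph with a flexible system of large classes. So a constant connectivity would suffice if every graph of large enough constant average degree had a nonempty even subgraph with a flexible class system in which all classes have at least $16$ darts.

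Our construction controls neither the orientability of the surface nor the number of edges shared by two faces. In view of \cite{BBZ,BNV}, it would be interesting to know whether the graphs in Theorem~\ref{thm:main} also have strong embeddings with a simple $3$-connected dual.

\end{document}
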